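\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Maj}{\mathfrak{M}}
\DeclareMathOperator{\e}{e}

\begin{document}

\title[The exact error term in a problem of Chen and Liu]{The exact error term in a problem of Chen and Liu on the prime power factorization of $n!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e_p(n!)$ be the exponent of the prime $p$ in $n!$. Morgenbesser and Stoll proved that $e_p(n^2!)$ and $e_p(q!)$, $q$ prime, are equidistributed modulo $m$ with some power saving. For all but finitely many pairs $(p,m)$ we determine the best possible saving, and we do so for $e_p(P(n)!)$, where $P$ has any degree $h$ and $n$ runs through the integers or the primes. The relative error is $O(x^{-h\delta_{p,m}})$ with an explicit $\delta_{p,m}$, and $O$ cannot be replaced by $o$. For $m\ge3$ we find the second main term. Furthermore, for $h\ge2$ we show that equidistribution persists for $m\le(\log x)^{h/(2h-2)-\eps}$, and that this exponent is best possible.
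\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$, write $e_p(n!)$ for the exponent of $p$ in $n!$ and $s_p(n)$ for the sum of the base $p$ digits of $n$. The two are linked by Legendre's formula
\begin{equation}\label{legendre}
e_p(n!)=\sum_{j\ge1}\left\lfloor\frac n{p^j}\right\rfloor=\frac{n-s_p(n)}{p-1}.
\end{equation}
A question of Erd\H os and Graham on the parity of these exponents was settled by Berend~\cite{Be}, and Berend and Kolesnik~\cite{BK} proved their joint equidistribution in residue classes. Chen and Liu~\cite{CL} asked whether $e_p(n!)$ meets every class modulo $m$ when $n$ is restricted to squares or to primes. Morgenbesser and Stoll~\cite{MS}, building on the method of Mauduit and Rivat~\cite{MR09,MR10}, showed that
\[
\#\{n<x: n\equiv a \bmod d,\ e_p(n^2!)\equiv r\bmod m\}=\frac x{dm}+O\big((\log x)^{11/4}x^{1-\delta}\big)
\]
for some $\delta>0$ depending on $p$ and $m$. They also proved the analogous formula for primes, and a lower bound for higher powers. Their theorem leads to two further questions.

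\medskip
\noindent\textbf{Question 1:} What is the true order of the error term?

\smallskip
\noindent\textbf{Question 2:} How fast may $m$ grow with $x$?
\medskip

For digit sums along arithmetic progressions, the first question goes back to Gelfond~\cite{Ge} and Newman~\cite{Ne}; see~\cite{Co,DS} for exact results. Along primes and polynomials, the results that we know are upper bounds. They cover polynomials in large bases (Drmota, Mauduit and Rivat~\cite{DMR11}), cubes for $p=m=2$ (Spiegelhofer~\cite{Sp23}) and squares of primes in large bases (Drmota and Rivat~\cite{DR}). For primes, M\"ullner and Shubin~\cite{MuS} save $x^{-c/m^2}$ without logarithmic loss, where $c>0$ is unspecified. They also report a very recent preprint that claims to solve Gelfond's problem for all polynomials. We have not seen it and do not use it. Our auxiliary Proposition~\ref{saving} is a result of that kind. We prove it in full but claim no priority for it. The second question is related to local limit theorems for $s_p$, which are known along primes~\cite{DMR09,MuS}.

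The purpose of this paper is to answer Question~1 for all but finitely many pairs $(p,m)$, and Question~2 for perfect powers up to a factor $(\log x)^\eps$. We treat every polynomial, at integer and at prime arguments.

Here is a sample application. Let $Z(q)=e_2(q!)$ be the number of final zeros in the binary expansion of $q!$, and let $m$ be odd, squarefree and sufficiently large. Then
\[
0<\limsup_{x\to\infty}\ \max_r\frac{\big|\#\{q\le x: q\text{ prime},\ Z(q)\equiv r\bmod m\}-\pi(x)/m\big|}{\pi(x)\,x^{\log_2\cos(\pi/m)}}<\infty .
\]

\section{Main results}

Throughout, $P\in\Z[X]$ has degree $h\ge1$ and leading coefficient $a_h$, and $P(n)\ge0$ for $n\ge1$. The set $\A$ is either $\N=\{1,2,\dots\}$ or the set of primes. Let $A(x;a,d)$ count the $n\le x$ in $\A$ with $n\equiv a\bmod d$, put $A(x)=A(x;0,1)$, and set
\[
\Delta(x)=\#\{n\le x: n\in\A,\ n\equiv a\bmod d,\ e_p(P(n)!)\equiv r\bmod m\}-\frac{A(x;a,d)}m .
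\]
Define $\delta_{p,m}>0$ by
\[
p^{-\delta_{p,m}}=\frac{\sin\pi pt}{p\sin\pi t},\qquad
t=\begin{cases}1/((p-1)m),&m\ge3,\\ 1/(2(p+1)),&m=2.\end{cases}
\]

\begin{theorem}\label{thm1}
For every $h\ge1$ there are $K_h$ and $\sigma_h>0$ with the following properties. Let $p$ be a prime and $m\ge2$, and suppose that $pm>K_h$.
\begin{enumerate}
\item[(i)] Uniformly in $m,a,d,r$, we have $\Delta(x)\ll_{P,p}A(x)\,x^{-h\delta_{p,m}}$.
\item[(ii)] There are $a,d,r$ such that $\displaystyle\limsup_{x\to\infty}\frac{|\Delta(x)|}{A(x)\,x^{-h\delta_{p,m}}}>0$.
\item[(iii)] Fix $m\ge3$ and a class $a\bmod d$ containing infinitely many elements of $\A$. Let $L$ be the least integer with $p^L>P(x)$. Then, as $x\to\infty$,
\[
\Delta(x)=\frac{2A(x;a,d)}{m\,p^{\delta_{p,m}L}}\left(\operatorname{Re}\Big(e^{\pi i(2r+L)/m}\,\mathfrak S\,\Psi\big(P(x)/p^L\big)\Big)+o(1)\right).
\]
The constant $\mathfrak S$ and the continuous function $\Psi\not\equiv0$ on $[1/p,1]$ are given in~\eqref{series}.
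\end{enumerate}
For the finitely many pairs with $pm\le K_h$ we have $\Delta(x)\ll_Px^{1-\sigma_h}$.
\end{theorem}

Thus, apart from finitely many pairs, the optimal exponents in the theorem of Morgenbesser and Stoll are $2\delta_{p,m}$ for squares and $\delta_{p,m}$ for primes. As $m\to\infty$ we have $\delta_{p,m}\sim\pi^2(p+1)/(6(p-1)m^2\log p)$.

\begin{theorem}\label{thm2}
Fix $P$, $p$, $C\ge1$ and $\eps>0$. Uniformly for $m\le(\log x)^C$ and all $r$,
\[
\#\{n\le x:n\in\A,\ e_p(P(n)!)\equiv r\bmod m\}=\frac{A(x)}m\left(1+O\Big(\frac{m^{1-1/h}}{(\log x)^{1/2-\eps}}\Big)\right).
\]
If $h\ge2$, $P=X^h$, $\A=\N$ and $m\le(\log x)^C$ is an $h$-th power, then for some $r$ the left side is $\gg (x/m)\,m^{1-1/h}(\log x)^{-1/2}$.
\end{theorem}

For instance, $e_p(n^2!)$ is equidistributed modulo all $m\le(\log x)^{1-\eps}$, but not modulo all $m\le(\log x)^{1+\eps}$. The sum of digits itself ceases to be equidistributed near $m=(\log x)^{1/2}$.

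The proofs treat a character $y\mapsto e^{2\pi i\beta y}$ modulo $m$ in one of two ways. If $p$ is large or $\beta$ is small, we use the circle method with an $L^1$ bound, in the spirit of~\cite{DMR11,Ma15}, arranged so that only a constant factor is lost. For the other characters any fixed power saving is enough. We obtain one by eliminating digits until a Gowers norm appears, a strategy due to Spiegelhofer~\cite{Sp20}. To carry it out for polynomials we use a construction of Haight and Ruzsa and a theorem of Maynard.

\section{Proof of Theorem~\ref{thm1}}

We write $\e(t)=e^{2\pi it}$, $[N]=\N\cap[1,N]$ and $m'=(p-1)m$. Also, $\|t\|$ is the distance from $t$ to $\Z$, $\E$ denotes an average, and $n\sim N$ means $N<n\le2N$. For $0<\beta<1$ put $\alpha=\beta/(p-1)$ and
\[
T(\beta)=\sum_n\e\big(-\beta e_p(P(n)!)\big)=\sum_n\e\big(\alpha s_p(P(n))-\alpha P(n)\big),
\]
where $n\le x$, $n\in\A$ and $n\equiv a\bmod d$. Then
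\begin{equation}\label{fourier}
\Delta(x)=\frac1m\sum_{0<\ell<m}\e(\ell r/m)\,T(\ell/m).
\end{equation}
As $T(1-\beta)=\overline{T(\beta)}$, we need only consider $\beta\le1/2$. We use three standard tools.

\smallskip
(A) \emph{Weyl's inequality in inverse form} \cite[Theorem 8.6, with equal side lengths]{GT1}. Let $\Phi=\sum c_\nu u^\nu$ be a real polynomial of degree $\le D$ in $k$ variables. If $|\E_{u\in[N]^k}\e(\Phi(u))|\ge\eta>0$, then there is $1\le q\ll\eta^{-C}$ with $\|qc_\nu\|\ll\eta^{-C}N^{-|\nu|}$ for all $\nu\ne0$. The constants depend only on $k$ and $D$. For $k=1$, subtraction gives the same conclusion if a sum over a subinterval of $[N]$ has modulus $\ge\eta N$.

\smallskip
(B) \emph{Hua's estimate} \cite{Hua}. If $\gcd(b_1,\dots,b_h,q)=1$, the mean of $\e(\sum_jb_jn^j/q)$ over $n\bmod q$ is $\ll_{h,\eps}q^{-1/h+\eps}$. The same holds over reduced residues: for a prime power, subtract the terms divisible by the prime.

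\smallskip
(C) \emph{Vaughan's identity.} If $|f|\le1$ and $2\le z\le x^{1/4}$, the sum of $f$ over the primes up to $x$ is $\ll(\log x)^{O(1)}(x^{3/4}+S_1+S_2)$ for some sums
\[
S_1=\sum_{n_1\le z}\Big|\sum_{n_2\in I(n_1)}f(n_1n_2)\Big|,\qquad
S_2=\Big|\sum_{\substack{n_1\sim N_1,\ n_2\sim N_2\\ n_1n_2\le x'}}a(n_1)b(n_2)f(n_1n_2)\Big|.
\]
Here $I(n_1)\subset[x/n_1]$ is an interval, $x'\le x$, $N_1,N_2\ge z$, $|b|\le1$, and $|a|$ is at most the divisor function.

\begin{prop}\label{weyl}
There is $c_0=c_0(h)\in(0,1/h]$ with the following property. If $\Phi=\sum_{j\le h}\gamma_jX^j\in\R[X]$ and $|\sum_{n\le x,\,n\in\A}\e(\Phi(n))|\ge\eta A(x)>0$, then there is $1\le q\ll_h\eta^{-1/c_0}$ with $\|q\gamma_h\|\ll_h\eta^{-1/c_0}x^{-h}$.
\end{prop}

\begin{proof}
For $\A=\N$ this is (A). For primes we follow \cite[Section 3]{GT2}. We may assume that $x$ is large and that $\eta\ge x^{-c}$ for a small $c=c(h)$. Let $E$ denote various bounded powers of $\eta^{-1}\log x$. By (C) with $z=x^{1/4}$, one of $S_1,S_2$ is at least $x/E$.

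In the first case, (A) and the pigeonhole principle give $K\le2z$ and $q\le E$ such that $\|q\gamma_jn^j\|\le E(K/x)^j$, $1\le j\le h$, for at least $K/E$ integers $n\le K$. In the second case $N_1N_2\ge x/E$. We apply the Cauchy--Schwarz inequality to remove $a(n_1)$, and then (A) to the sums over $n_1$. This gives the same statement with $K=2N_2$ and with $n^j-n_0^j$ in place of $n^j$, for a fixed $n_0$.

By \cite[Lemmas 3.3 and 3.4]{GT2}, if $\theta n^j$ lies in an interval of length $\zeta$ modulo~$1$ for $K/E$ integers $n\le K$, and if $K$ and $1/\zeta$ exceed suitable powers of $E$, then $\|q'\theta\|\le E^{O(1)}\zeta K^{-j}$ for some $q'\le E^{O(1)}$. Hence there is $q\le E$ with $\|q\gamma_j\|\le Ex^{-j}$ for all $j\ge1$. (If $K\le E$, we are in the first case and this is immediate.) This proves the claim if $\eta\le1/\log x$.

Otherwise $E\le(\log x)^{O(1)}$. Write $\gamma_j=b_j/q+\theta_j$ with $|\theta_j|\le Ex^{-j}$ and $\gcd(b_1,\dots,b_h,q)=1$. The Siegel--Walfisz theorem, (B), and van der Corput's $h$-th derivative test for integrals give
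$\eta\ll q^{-1/(2h)}(1+|\theta_h|x^h)^{-1/h}+(\log x)^{-2}$, and the claim follows.
\end{proof}

The next result is proved in Section~\ref{secsaving}.

\begin{prop}\label{saving}
Given $p$, $h$ and $\beta_0>0$, there is $\sigma>0$ such that, for all real $\beta,\gamma$ with $\|\beta\|\ge\beta_0$,
\[
\sum_{n\le x,\ n\in\A}\e\big(\beta e_p(P(n)!)+\gamma n\big)\ll_{P,p,\beta_0}x^{1-\sigma}.
\]
\end{prop}

Put $\varphi(t)=p^{-1}\sum_{0\le j<p}\e(jt)$ and
\[
F_L(\xi)=p^{-L}\sum_{0\le y<p^L}\e(\alpha s_p(y)-\xi y)=\prod_{0\le j<L}\varphi(\alpha-p^j\xi).
\]
Let $\lambda=\lambda(\beta)$ be $|\varphi(\beta/(p-1))|$ if $\beta\le1/3$, and $|\varphi(\beta/(p+1))|$ if $1/3<\beta\le1/2$. Thus $\lambda(1/m)=p^{-\delta_{p,m}}$. Bounding $F_L$ is a problem of ergodic optimization, see~\cite{FSS}. For $\beta>1/3$ we use Gelfond's device~\cite{Ge} of pairing factors.

\begin{lemma}\label{norms}
Let $\eps_0=c_0/16$. There are $p_0\ge3$ and $\beta_0\in(0,1/3)$, depending only on $h$, such that the following holds whenever $p>p_0$ or $\beta\le\beta_0$. The constants in \textup{(a)} and \textup{(b)} depend only on $p$ and $h$.
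\begin{enumerate}
\item[(a)] We have $\lambda\ge p^{-\eps_0}$, and $\Lambda_B:=\max_\xi\sum_{k\bmod p^B}|F_B(\xi+k/p^B)|\ll p^{\eps_0B}$.
\item[(b)] We have $\max_\xi|F_L(\xi)|\ll\lambda^L$.
\item[(c)] Let $\rho$ be rational. Suppose that $\beta\le1/3$ and $\rho\notin\Z[1/p]$, or that $\beta=1/2$ and $(p^2-1)\rho\notin\Z[1/p]$. Then $F_L(\xi)=o(\lambda^L)$ as $L\to\infty$ and $\xi\to\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The identity $F_{B+B'}(\xi)=F_B(\xi)F_{B'}(p^B\xi)$ gives $\Lambda_{B+B'}\le\Lambda_B\Lambda_{B'}$. For large $p$ it suffices to note that $\Lambda_1=O(\log p)$ and $\lambda\ge2/\pi$. For fixed $p$ and $\beta=0$ we have $\lambda=1$ and $\Lambda_B=O(\log p^B)$. So $\Lambda_B<p^{\eps_0B}$ for some $B$, and this persists for small $\beta$ by continuity.

(b), (c) Since (b) gives $F_L(\xi)\ll|F_B(\xi)|\lambda^{L-B}$ for each $B\le L$, it is enough to prove (c) for $\xi=\rho$. The function $\log|\varphi|$ is even and strictly concave on $(-1/p,1/p)$. As $p\to\infty$ we have $|\varphi(y/p)|-|\sin(\pi y)/(\pi y)|\to0$ uniformly for $|y|\le p/2$. In particular,
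\begin{equation}\label{lobe}
|\varphi(t)|\le0.22\qquad(\|t\|\ge1/p,\ p\text{ large}).
\end{equation}

Suppose that $\beta\le1/3$. Put $u(\xi)=\log(|\varphi(\alpha-\xi)|/\lambda)$ and $s=u'(0)/(p-1)>0$. Let $\langle\xi\rangle$ be the representative of $\xi\bmod1$ in a unit interval to be chosen. We claim that
\begin{equation}\label{subaction}
u(\xi)\le s\langle p\xi\rangle-s\langle\xi\rangle,\qquad\text{with equality only for }\xi\in\Z.
\end{equation}
For fixed $p$ and small $\beta$ choose $(-1/2,1/2]$. If $|\xi|<1/(2p)$, the right side is $u'(0)\xi$, and concavity applies. If $\|\xi\|\ge1/(2p)$, then $u(\xi)$ stays below a negative constant as $\beta\to0$, whereas $s\to0$.

For large $p$ choose $[0,1)$. Then $\lambda\ge0.82$, and $s\le1.2$ because $s$ tends uniformly to $1/\beta-\pi\cot\pi\beta\le3-\pi/\sqrt3$. If $\|\alpha-\xi\|\ge1/p$, then $u(\xi)\le\log(0.22/0.82)<-1.3$, which suffices. So let $|\alpha-\xi|<1/p$. For $|\xi|<1/p$ the right side of \eqref{subaction} is again $u'(0)\xi$. For $1/p\le\xi<1/p+\alpha$ it is at least $-2s/p$, whereas $u(\xi)\le\log(0.42/0.82)$. This proves \eqref{subaction}.

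Summing \eqref{subaction} along the orbit $p^j\xi$ gives (b). The orbit of a rational $\rho\notin\Z[1/p]$ is finite modulo $1$ and avoids $0$, which gives (c).

Now let $\beta>1/3$, so that $p$ is large. Put $t^*=\beta/(p+1)$ and $t_j=\alpha-p^j\xi$, so that $t_{j+1}=pt_j-\beta$. If $\|t_j\|\ge t^*$, then $|\varphi(t_j)|\le\lambda$, with equality only if $\|t_j\|=t^*$. If $\|t_j\|<t^*$, then
\[
\|t_j\|+\|t_{j+1}\|\ge\beta-(p-1)\|t_j\|>2t^*.
\]
Hence $|\varphi(t_j)\varphi(t_{j+1})|<\lambda^2$, by concavity if $\|t_{j+1}\|<1/p$, and otherwise by \eqref{lobe} and $\lambda\ge2/\pi$. Grouping the factors gives $|F_L|\le\lambda^{L-1}$. For rational $\xi$ we gain a fixed factor infinitely often, unless $\|t_j\|=t^*$ for all large $j$. If $\beta=1/2$, this forces $p^j\xi\equiv\alpha\pm t^*\in(p^2-1)^{-1}\Z$ modulo $1$.
\end{proof}

Call $\beta\in(0,1/2]$ \emph{good} if $p>p_0$ or $\beta\le\beta_0$. Let $\Maj(Q)\subset\R/\Z$ be the union of the closed arcs of radius $Qp^{-L}$ around the fractions with denominator at most $Q$. For a complex measure $\nu$ on $\{0,\dots,p^L-1\}$ put $\hat\nu(\xi)=\int\e(\xi y)\,d\nu(y)$. Call $\nu$ \emph{admissible}, with centre $\xi_0$ and constant $C_0$, if $|\hat\nu|\le C_0$ and
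\[
|\hat\nu(\xi)|\le C_0Q^{-c_0}\qquad\text{whenever }Q\ge1\text{ and }\xi\notin\xi_0+\Maj(Q).
\]
A rational centre with denominator $q_0$ may be replaced by $0$, at the cost of a factor $q_0$ in the constant.

\begin{prop}\label{circle}
If $\beta$ is good and $\nu$ is admissible, then for all $Q\ge1$,
\[
\int\e(\alpha s_p(y))\,d\nu(y)=\sum_{\xi\in\xi_0+\Maj(Q)}F_L(\xi)\hat\nu(\xi)+O_{p,h}\big(C_0Q^{-c_0/2}\lambda^L\big),
\]
where $\xi$ runs through $p^{-L}\Z/\Z$. The left side is $O_{p,h}(C_0\lambda^L)$.
\end{prop}

\begin{proof}
The left side equals $\sum_\xi F_L(\xi)\hat\nu(\xi)$. By a dyadic decomposition in $Q$, it suffices to show that
\begin{equation}\label{hybrid}
\sum_{\xi\in\xi_0+\Maj(Q)}|F_L(\xi)|\ll Q^{8\eps_0}\lambda^L=Q^{c_0/2}\lambda^L.
\end{equation}
Choose $B$ with $3Q^2\le p^B<3pQ^2$. If $2B>L$, then Lemma~\ref{norms}(a) bounds the complete sum by $O(p^{2\eps_0L}\lambda^L)$, which is enough. Otherwise write
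\begin{equation}\label{split}
F_L(\xi)=F_B(\xi)\,F_{L-2B}(p^B\xi)\,F_B(p^{L-B}\xi).
\end{equation}
The middle factor is $\ll\lambda^{L-2B}\le p^{2\eps_0B}\lambda^L$. Each arc contains at most $p^B$ points $\xi$, so the moduli of the last factor sum to at most $\Lambda_B$ on it. The arcs have length at most $p^{-B}$, and their centres are at least $3p^{-B}$ apart. By the inequalities of Gallagher and Bernstein, the maxima of $|F_B|$ on the arcs therefore have sum
\[
\ll p^B\|F_B\|_1+\|F_B'\|_1\ll p^B\|F_B\|_1\le\Lambda_B.
\]
Altogether we get $O(p^{4\eps_0B}\lambda^L)$, which proves \eqref{hybrid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $x$ be large and let $L$ be as in (iii), so that $p^L\asymp x^h$. By Proposition~\ref{weyl}, for each real polynomial $\Phi$ of degree $\le h$, the measure that puts mass $\e(\Phi(n))/A(x)$ at $P(n)$, for each $n\le x$ in $\A$, is admissible. Its centre is $-\gamma_h/a_h$ and its constant is $O_{P,p}(1)$. Detecting $n\equiv a\bmod d$ by additive characters, we obtain
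\begin{equation}\label{Tbound}
T(\beta)\ll_{P,p}\begin{cases}A(x)\lambda(\beta)^L,&\beta\text{ good},\\ x^{1-\sigma},&\text{otherwise}.\end{cases}
\end{equation}
Here $\sigma=\sigma(h)$ comes from Proposition~\ref{saving} for the primes $p\le p_0$.

Choose $K_h$ so large that $p\le p_0$ and $pm>K_h$ imply $1/m\le\beta_0$ and $h\delta_{p,m}\le\sigma/2$. The assertion for $pm\le K_h$ follows from \eqref{fourier} and Proposition~\ref{saving}, with $1/K_h$ in place of $\beta_0$. From now on let $pm>K_h$, so that $1/m$ is good.

If $2\le\ell\le m/2$ and $\ell/m$ is good, then $\lambda(\ell/m)<\lambda(1/m)$. Indeed, $|\varphi|$ decreases on $[0,1/p]$, and $2/(p+1)>1/(p-1)$ for $p>3$. Since $\lambda(1/m)^L\asymp x^{-h\delta_{p,m}}$, part (i) follows from \eqref{fourier} and \eqref{Tbound}. We also see that, for fixed $m$, the terms with $\ell\not\equiv\pm1$ are of smaller order. In the rest of the proof $\beta=1/m$, $\alpha=1/m'$ and $\delta=\delta_{p,m}\le\eps_0$.

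\smallskip
(iii) Apply Proposition~\ref{circle}, with centre $0$ and fixed $Q$, to the measure $\nu$ with masses $\e(-\alpha P(n))/A(x;a,d)$ at the points $P(n)$ occurring in $T$. Write $\xi=\rho+\tau p^{-L}$, where $\rho$ is the centre of an arc and $|\tau|\le Q$. By Lemma~\ref{norms}(c), the arcs with $\rho\notin\Z[1/p]$ contribute $o(\lambda^L)$. On the other arcs $\tau\in\Z$ for large $L$, and $F_L(\xi)/\varphi(\alpha)^L\to\Pi(\rho)\Pi^*(\tau)$, where
\[
\Pi(\rho)=\prod_{j\ge0}\frac{\varphi(\alpha-p^j\rho)}{\varphi(\alpha)},\qquad
\Pi^*(\tau)=\prod_{j\ge1}\frac{\varphi(\alpha-\tau p^{-j})}{\varphi(\alpha)}.
\]
For rational $\rho$, let $G(\rho)$ be the limiting mean of $\e(\rho P(n))$ over $n\in\A$, $n\equiv a\bmod d$. Splitting into residue classes, and using the prime number theorem in progressions in the prime case, we find
\[
\hat\nu(\xi)=G(\rho-\alpha)\int_0^1\e(\tau vt^h)\,dt+o(1),\qquad v=P(x)/p^L.
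\]
Define
\begin{equation}\label{series}
\mathfrak S=\sum_{\rho\in\Z[1/p]/\Z}\Pi(\rho)G(\rho-\alpha),\qquad
\Psi(v)=\sum_{\tau\in\Z}\Pi^*(\tau)\int_0^1\e(\tau vt^h)\,dt.
\end{equation}
By \eqref{hybrid}, the sums of $|\Pi(\rho)|$ over denominators $\le Q$ and of $|\Pi^*(\tau)|$ over $|\tau|\le Q$ are $O(Q^{c_0/2})$. By admissibility, $G(\rho-\alpha)\ll q^{-c_0}$ if $\rho$ has denominator $q$, and the integral is $O(|\tau|^{-1/h})$. So both series converge absolutely, uniformly for $v\in[1/p,1]$. Letting first $x$ and then $Q$ tend to infinity gives
\[
T(1/m)=A(x;a,d)\,\varphi(\alpha)^L\big(\mathfrak S\Psi(v)+o(1)\big).
\]
Since $\varphi(\alpha)=\e(1/(2m))\lambda$, this proves the formula in (iii). That $\Psi\not\equiv0$ will follow from (ii), as $\Psi$ does not depend on $a$, $d$ or $r$.

\smallskip
(ii) Put $d_0=p(p^2-1)m$, and choose $a$ coprime to $d_0$ with $P'(a)\ne0$. Let $g$ be the largest divisor of $P'(a)$ composed of primes dividing $d_0$. Let $d$ be a power of $d_0$ divisible by $d_0g$, and put $d'=dg$ and $b=P(a)$. Then $P(a+dX)=b+d'P_1(X)$, where $P_1\in\Z[X]$ and $P_1\equiv(P'(a)/g)X\bmod d_0$. By Hensel's lemma, $P_1$ permutes the residues modulo each power of $d_0$. Moreover, all members of the class $a\bmod d$ are coprime to $d_0$. So for $n\in\A$ in this class, $P(n)$ is equidistributed, modulo each large power of $d_0$, among the classes congruent to $b$ modulo $d'$. As $m'\mid d$, the factor $\e(-\alpha P(n))$ is constant.

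Suppose that (ii) fails for this class and every $r$. Inverting \eqref{fourier} gives $T(1/m)=o(A(x)\lambda^L)$. Let $\nu_1$ be the probability distribution of $P(n)$ for the $n$ occurring in $T$. Let $\nu_2$ put mass $d'h^{-1}Y^{-1/h}y^{1/h-1}$ at each $y\equiv b\bmod d'$ with $1\le y\le Y:=P(x)$. Partial summation gives $\hat\nu_2(\xi)\ll(1+Y\|d'\xi\|)^{-1/h}$, so $\nu_1-\nu_2$ is admissible with centre~$0$ and bounded constant.

If $(p^2-1)\rho\in\Z[1/p]$ and $\tau$ is bounded, then both $\hat\nu_1$ and $\hat\nu_2$ equal $G(\rho)\int_0^1\e(\tau vt^h)\,dt+o(1)$ at $\rho+\tau p^{-L}$. Lemma~\ref{norms}(c) applies to all other rational $\rho$. Hence Proposition~\ref{circle} gives $\int\e(\alpha s_p)\,d(\nu_1-\nu_2)=o(\lambda^L)$, and so $\int\e(\alpha s_p)\,d\nu_2=o(Y^{-\delta})$. Removing the weight by partial summation, we get
\[
\sum_{0\le y<Y,\ y\equiv b\bmod d'}\e(\alpha s_p(y))=o(Y^{1-\delta}).
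\]
Write $d'=p^fd''$ with $p\nmid d''$, and apply this to the intervals $[Kp^L,(K+1)p^L)$ for $0\le K<d''$. It follows that the sum of $\e(\alpha s_p(y))$ over $0\le y<p^L$ is $o((p\lambda)^L)$ in every class modulo $d'$ that is congruent to $b$ modulo $p^f$.

Take $\rho=0$ if $m\ge3$, and $\rho=1/(p^2-1)$ if $m=2$. Then $d''\rho\in\Z$, whence
\[
\sum_{0\le y<p^L,\ y\equiv b\bmod p^f}\e(\alpha s_p(y)-\rho y)=o((p\lambda)^L).
\]
But $|\varphi(\alpha-p^j\rho)|=\lambda$ for all $j$, so this sum has modulus exactly $(p\lambda)^{L-f}$. This contradiction proves (ii).
\end{proof}

In the example of the introduction we have $p=2$, $P=X$ and $d=1$. Evaluating the Ramanujan sums in \eqref{series} gives $\mathfrak S=\mu(m)\e(1/m)/(\phi(m)\varphi(1/m))\ne0$, where $\mu$ and $\phi$ are the functions of M\"obius and Euler. The assertion made there now follows from (iii).

\section{Proof of Theorem~\ref{thm2}}

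\begin{proof}[Proof of Theorem~\ref{thm2}]
We use \eqref{fourier} with $d=1$. Put $\kappa=L^{-1/2}\log L$. Since $\lambda(\beta)\le e^{-c\beta^2}$, by \eqref{Tbound} the terms with $\kappa<\ell/m\le1/2$ are smaller than $A(x)$ by any power of $L$.

For $\beta=\ell/m\le\kappa$, apply Proposition~\ref{circle} to the measure $\nu$ with masses $\e(-\alpha P(n))/A(x)$. We take centre $0$, constant $O(m)$, and $Q$ a large fixed power of $L$, so that the error term is negligible. Let $B\ll\log L$ be minimal with $p^B\ge3Q$.

Consider an arc whose centre $\rho$ is not in $\Z[1/p]$. Then $\|p^j\rho\|\ge1/Q$ for all $j$, so any $B$ consecutive indices include one with $\|p^j\rho\|\ge1/(2p)$. The indices $j<L/2$ thus give $F_L(\xi)\ll e^{-cL/B}$ on this arc, which is negligible. On the remaining arcs, $\xi=\rho+\tau p^{-L}$ with $\rho\in p^{-B}\Z$ and $\tau\in\Z$, $|\tau|\le Q$. By \eqref{split},
\[
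|F_L(\xi)|\le|F_B(\rho)|\,|F_B(\tau/p^B)|+O(p^{-L/2}).
\]
On $\Z/p^B\Z$ the Fourier coefficients of each digit have absolute sum $O(B)$, so those of $s_p$ have absolute sum $O(B^2)$. Expanding $\e(\alpha s_p)$ in a power series, we obtain numbers $\Omega(\rho)$, independent of $\beta\le\kappa$, with
\begin{equation}\label{wiener}
|F_B(\rho)|\le\Omega(\rho)\quad(\rho\ne0),\qquad\sum_{0\ne\rho\in p^{-B}\Z/\Z}\Omega(\rho)\ll\kappa B^2.
\end{equation}
In particular $\sum_\tau|F_B(\tau/p^B)|\ll1$.

By (B), together with the Siegel--Walfisz theorem in the prime case, we have $\hat\nu(\xi)\ll L^\eps q^{-1/h}$, where $q$ is the denominator of $\rho-\ell/m'$. Fix $\rho$ and let $1\le\ell\le\kappa m$. As $q\mid p^Bm'$, there are $O(L^\eps)$ possible values of $q$. Each occurs at most $\min(1+\kappa q,\kappa m)$ times, and at most $\kappa\min(q,m)$ times if $\rho=0$. Therefore
\[
\frac1{A(x)}\sum_{1\le\ell\le\kappa m}|T(\ell/m)|\ll L^{2\eps}\Big(\kappa m^{1-1/h}+\kappa B^2\big(1+\kappa m^{1-1/h}\big)\Big)\ll L^{3\eps-1/2}m^{1-1/h}.
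\]
This proves the asymptotic formula.

Now let $P=X^h$, $h\ge2$ and $m=b^h$. Let $\nu$ be the probability distribution of $n^h$ for the multiples $n\le x$ of $b$. It is admissible with centre $0$ and constant $O(b)$. The argument above and \eqref{wiener} give
\[
\int\e(\alpha s_p(y))\,d\nu(y)=\varphi(\alpha)^L+O(\kappa B^2)\qquad(0<\beta\le\kappa).
\]
By L\'evy's continuity theorem, $s_p(n^h)$ satisfies the same central limit theorem as a sum of $L$ independent digits. So for $\gg x/b$ of these $n$ it lies in one interval of length $O(\sqrt L)$. Since $m\mid n^h$, the number $n^h$ takes at most $p-1$ values modulo $m'$. By \eqref{legendre}, $e_p(n^h!)$ then takes only $O(\sqrt L)$ values modulo $m$, and one of them occurs $\gg x/(b\sqrt L)$ times.
\end{proof}

\section{Proof of Proposition~\ref{saving}}\label{secsaving}

We need two more results from the literature.

\smallskip
(D) (Ruzsa~\cite{Ru}, after Haight~\cite{Ha}; see also \cite{Na}.) For all $r\ge1$ and $\eps>0$ there are $q$ and $\M\subset\Z/q\Z$ such that $\M-\M=\Z/q\Z$, while the $r$-fold sumset $r\M$ has fewer than $\eps q$ elements.

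\smallskip
(E) (Maynard \cite[Theorem 1.1]{Ma21}.) For real $\theta_1,\dots,\theta_K$ and $0<\eta\le1/100$ there is an integer $1\le t\ll_{r,K}\eta^{-C_rK}$ with $\|\theta_it^r\|\le\eta$ for all $i$. Here $C_r$ depends only on $r$.

\smallskip
For bounded $g$ on $\R/\Z$ and $k\ge2$, the Gowers norm is given by
\[
\|g\|_{(k)}^{2^k}=\E_{y_0,\dots,y_k\in\R/\Z}\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}g(y_0+\omega_1y_1+\dots+\omega_ky_k),
\]
where $\mathcal C$ is complex conjugation.

Fix $D\ge1$. The polynomials below are real and have total degree at most $D$ in $u_1,\dots,u_k$. We write $c_\nu(Q)$ for the coefficient of $u^\nu$ in $Q$. The following notions refer to a large integer $U$, the \emph{scale}.
\begin{itemize}
\item A number $\gamma$ is \emph{generic} if $\|n\gamma\|\ge U^{-1/3}$ for $1\le n\le U^{1/8}$.
\item $R$ is \emph{$r$-generic} if each variable occurs in a monomial of degree $r$ whose coefficient in $R$ is generic.
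\item $Q$ is \emph{$r$-flat} if there is a direction $i$ such that $\|c_\nu(Q)\|\le U^{-|\nu|}$ whenever $\nu_i\ge1$ and $|\nu|>r$.
\end{itemize}
By (A) and the Erd\H os--Tur\'an inequality there is $c=c(k,D)>0$ with the following property.

\smallskip
(F) Let $N\ge\sqrt U/2$, and suppose that some linear coefficient of $\Phi$ is $n\gamma$, with $\gamma$ generic, $n\in\Z$ and $1\le|n|\le U^{1/32}$. Then the mean of $\e(\Phi)$ on $[N]^k$ and the discrepancy of $\Phi$ modulo $1$ on $[N]^k$ are $O(U^{-c})$.

\begin{lemma}\label{eliminate}
Let $0\le r<D<k$ and $C_1\ge1$. There are $k'\ge2$ and $\sigma>0$ with the following property. Let $p^J\le U^{C_1}$, $\beta_1,\beta_2\in\R$, and
\[
H(u)=\prod_{i=1}^kb_i(u)\prod_{s=1}^2\prod_{j=1}^J\e\big(\beta_s\lfloor Q_s(u)/p^j\rfloor\big),
\]
where $|b_i|\le1$, $b_i$ does not depend on $u_i$, and each $Q_s/p^j$ is $r$-flat. Let $R$ be $(r+1)$-generic. Let $g$ be $1$-periodic, bounded by $1$, and constant on the intervals $[n/B,(n+1)/B)$ for some integer $B\le U^\sigma$. Then
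\[
\E_{u\in[U]^k}\,g(R(u))H(u)\ll\|g\|_{(k')}+U^{-\sigma}.
\]
Here $k'$, $\sigma$ and the implied constant depend only on $p,r,D,k,C_1$.
\end{lemma}

\begin{proof}
We use induction on $r$, and may assume that $U$ is large.

\emph{The case $r=0$.} We take $k'=k$ and $\sigma$ small. Let $\tilde g$ be the Fej\'er mean of $g$ of order $K=\lfloor U^{3\sigma}\rfloor$. Then $|\tilde g|\le1$ and $\|\tilde g\|_{(k)}\le\|g\|_{(k)}$. By (F), $\|BR(u)\|\ge U^{-\sigma}$ outside a proportion $O(U^{-\sigma})$ of the $u$, and there $(g-\tilde g)(R(u))\ll U^{-\sigma}$. So we may replace $g$ by $\tilde g$. Put $W=\lfloor\sqrt U\rfloor$. With an error $O(1/W)$, we replace $u$ by $u+w$, where $u\in[W^2]^k$ and $w\in[W]^k$.

Let $Q=Q_s/p^j$ be $0$-flat in direction $i$. Then $Q=Q'+Q''$, where $Q'$ has integer coefficients and $Q''$ varies by $O(1)$ on each segment of $[0,2U]^k$ in direction $i$. On such a segment $\lfloor Q''\rfloor$ changes its value $O(1)$ times. So, outside a proportion $O(1/W)$ of the pairs $(u,w)$, the value $\lfloor Q''(u+w)\rfloor$ is unchanged when $w_i$ is replaced by $0$. Also, each monomial of $Q'(u+w)$ omits one of $w_1,\dots,w_k$, because $D<k$.

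Thus, with an error $O(J/W)$, we may replace $H(u+w)$ by a product of $k$ functions bounded by $1$, of which the $i$-th does not depend on $w_i$. After $k$ applications of the Cauchy--Schwarz inequality, the $2^k$-th power of the modulus of the resulting mean is at most
\begin{equation}\label{box}
\E_u\,\E_{w^0,w^1\in[W]^k}\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}\tilde g\big(R(u+w^\omega)\big),\qquad w^\omega=(w_1^{\omega_1},\dots,w_k^{\omega_k}).
\end{equation}

Expanding $\tilde g$ gives $O(K^{2^k})$ terms with phases $\sum_\omega n_\omega R(u+w^\omega)$. Write $u_i=u_i'+W(u_i''-1)$ with $u_i',u_i''\in[W]$, and view the phase as a polynomial in $u',u''-1,w^0,w^1$. Each of these variables runs through $[W]$, up to an endpoint that costs $O(1/W)$. For $\iota\in\{0,1\}$ the coefficient of $w_i^\iota$ is $\sum_{\omega_i=\iota}n_\omega$ times the generic coefficient of $u_i$ in $R$. By (F), the terms in which one of these sums is nonzero contribute $O(K^{2^k}U^{-c})$.

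The other terms add up to the average of \eqref{box} with $R(u+w^\omega)$ replaced by $R(u+w^\omega)+\sum_iy_i^{\omega_i}$, where the $y_i^\iota\in\R/\Z$ are independent and uniform. By the Gowers--Cauchy--Schwarz inequality, applied to translates of $\tilde g$, this is at most $\|\tilde g\|_{(k)}^{2^k}$ in modulus. This settles the case $r=0$.

\smallskip
\emph{The step from $r-1$ to $r$.} Let $\eps>0$ be small in terms of $D,k,C_1$. Take $q$ and $\M\subset\{0,\dots,q-1\}$ from (D), and put
\[
\ell=\lfloor\eps q^{-1}\log_pU\rfloor,\qquad V=\lfloor p^{\ell/(2D)}\rfloor.
\]
Let $Z$ be the set of integers in $[-J/\ell-1,rq]$ whose residue modulo $q$ lies in $r\M$. Then $|Z|$ is bounded independently of $U$, and
\[
\ell|Z|\le\eps\big(J+(r+3)q\ell\big)\le\eps(C_1+D+3)\log_pU.
\]
By (E) there is $1\le t\le U^{C_2\eps}$, where $C_2$ depends on $D,k,C_1$ but not on $\eps$, such that
\begin{equation}\label{small}
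\|c_\nu(Q_s)\,p^{\ell z}\,t^r\|\le p^{-2\ell}\qquad(s=1,2,\ |\nu|=r,\ z\in Z).
\end{equation}
Put $t_\mu=tp^{\ell\mu}$ for $\mu\in\M$, so that $t_\mu V\le U^{(C_2+1)\eps}$. With an error $O(U^{-1/2})$, we substitute
\[
u_i=y_i+\sum_{\mu\in\M}t_\mu v_{i\mu},\qquad y\in[U]^k,\quad v\in[V]^{k|\M|}.
\]
We regard our polynomials as polynomials in $v$, at scale $V$.

First we show that each $Q=Q_s/p^j$ becomes $(r-1)$-flat. Let $i$ be its flat direction, and write $j=\ell j_1-j_2$ with $0\le j_2<\ell$. Since $\M-\M=\Z/q\Z$, there is $\mu\in\M$ such that $\mu-j_1$ lies in $\M$ modulo $q$. A monomial of degree $n\ge r$ that contains $v_{i\mu}$ has as coefficient a bounded integer times
\[
t_\mu t_{\mu_2}\cdots t_{\mu_n}\,\partial^\nu Q(y)/\nu!,\qquad\text{where }|\nu|=n,\ \nu_i\ge1.
\]
By flatness, $\partial^\nu Q(y)/\nu!\equiv c_\nu(Q)+O(U^{-n})\bmod1$. If $n>r$, then also $\|c_\nu(Q)\|\le U^{-n}$. If $n=r$, then
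\[
t_\mu t_{\mu_2}\cdots t_{\mu_r}c_\nu(Q)=p^{j_2}c_\nu(Q_s)p^{\ell z}t^r,\qquad z=\mu-j_1+\mu_2+\dots+\mu_r\in Z,
\]
and by \eqref{small} this is within $p^{-\ell}\le V^{-2D}$ of an integer. In both cases the coefficient is within $V^{-n}$ of an integer. So $v_{i\mu}$ is a flat direction.

Next we show that $R$ becomes $r$-generic for most $y$. Given $v_{i\mu}$, choose $\nu$ with $|\nu|=r+1$, $\nu_i\ge1$ and $c_\nu(R)$ generic. Write $u^\nu=u^{\nu'}u_l$ with $\nu_i'\ge1$. The coefficient of $\prod_nv_{n\mu}^{\nu'_n}$ is $\gamma(y)=t_\mu^r\,\partial^{\nu'}R(y)/\nu'!$, and the coefficient of $y_l$ in $\gamma(y)$ is $\nu_lt_\mu^rc_\nu(R)$. For small $\eps$, (F) shows that $n\gamma(y)$ has discrepancy $O(1/V)$ for each $1\le n\le V^{1/8}$. Hence $\gamma(y)$ is generic at scale $V$ outside a proportion $O(V^{1/8-1/3})$ of the $y$.

Finally, $b_i$ does not depend on the $v_{i\mu}$, and $V\ge U^{\eps/(3Dq)}$. We apply the induction hypothesis at scale $V$ to each remaining $y$, and the lemma follows.
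\end{proof}

The functions $g$ that we need are built from
\[
g_z(y)=\e\Big(\beta\sum_{0\le i<2\kappa}\big(\lfloor p^i(y+zp^{-2\kappa})\rfloor-\lfloor p^iy\rfloor\big)\Big),\qquad0\le z<p^\kappa,
\]
where $\kappa$ and $z$ are integers. They are $1$-periodic, and constant between consecutive multiples of $p^{-2\kappa}$. The next estimate is a variant of Konieczny's bound~\cite{Ko} for the Thue--Morse sequence.

\begin{lemma}\label{gowers}
If $\|\beta\|\ge\beta_0$ and $k\ge2$, then $\E_{z,z'}\|g_z\overline{g_{z'}}\|_{(k)}\ll e^{-c\kappa}$ for some $c=c(p,k,\beta_0)>0$.
\end{lemma}

\begin{proof}
Consider the $2^{k+1}$ additions $y_0+\zeta p^{-2\kappa}+\sum_i\omega_iy_i$ in base $p$, where $\zeta\in\{z,z'\}$ and $\omega\in\{0,1\}^k$. Alternating sums annihilate linear terms. Hence $\E_{z,z'}\|g_z\overline{g_{z'}}\|_{(k)}^{2^k}=\E\,\e(\beta X)$, where $X$ is the alternating sum, over these additions, of the total carry out of the first $2\kappa$ places after the point. In the places $\kappa+1,\dots,2\kappa$, the digits of all $k+3$ numbers are independent and uniform.

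Fix $b$ with $p^b>k+2$, and cut these places into blocks of length $2b+2$. Call a block \emph{special} if the digits of $y_0,zp^{-2\kappa},z'p^{-2\kappa},y_1,\dots,y_k$ in it form the integers
\[
p^b(p^f-k-1),\ p^b,\ 0,\ p^b,\dots,p^b,\qquad\text{with }f\in\{b,b+1\}.
\]
A special block absorbs an incoming carry in its lowest $b$ places, and passes on no carry. Changing $f$ from $b$ to $b+1$ raises the total carry by one in the addition with $\zeta=z$ and $\omega=(1,\dots,1)$, and leaves it unchanged in all the others.

Condition on the set of special blocks and on all digits outside them. This gives $|\E\,\e(\beta X)|\le\E|\cos\pi\beta|^S$, where $S$ is the number of special blocks. The blocks are special independently and with a fixed positive probability, so this is $O(e^{-c\kappa})$. H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{saving}]
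Put $f(n)=\e(\beta e_p(P(n)!)+\gamma n)$, $\theta=1/(20h^2)$ and $U=\lfloor x^{\theta/(20h)}\rfloor$. We apply (C) with $z=x^\theta$, the divisor bound and a dyadic subdivision. It then suffices to save a fixed power of $U$ in sums of $\psi(n_1,n_2)=a(n_1)b(n_2)f(n_1n_2)$, with $|a|,|b|\le1$, in the following two cases. The first one, with $n_1=1$, also covers $\A=\N$.
\begin{enumerate}
\item[(I)] The integer $n_1\le x^\theta$ is fixed, $a=b=1$, and $n_2\sim N_2$ lies in an interval, where $x^{1/2}\le N_2\le x/n_1$. Put $D=h$ and $\Gamma=a_hn_1^h$.
\item[(II)] Both variables run, with $n_i\sim N_i\ge x^\theta$ and $n_1n_2\le x'\le x$. Put $D=2h$ and $\Gamma=a_h$.
\end{enumerate}
Let $Y=\Gamma U^2$. For large $x$, each running variable has $N_i\ge Y^{2D+1}$. Cut its range into intervals of length $\asymp N_i/Y$. The boxes that meet the boundary of the summation range form a proportion $O(1/Y)$. Fix one of the other boxes, with corner $(\bar n_1,\bar n_2)$, and put $X=\bar n_1\bar n_2$.

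Choose powers $E_i\asymp N_i/Y^2$ of $p$. Define $J$ by $p^J=E_2^h$ in case (I), and by $p^J=(E_1E_2)^h$ in case (II). Then $\Gamma p^J\asymp X^hY^{-2D}$, and $p^J\le U^{C_1}$ with $C_1=C_1(h)$. Let $k'$ and $\sigma\le1/8$ be given by Lemma~\ref{eliminate} for $r=D-1$ and $k=D+1$. Choose $j_0$ with $p^{j_0}\asymp\Gamma p^JU^{1/4}$, and let $\kappa$ be maximal with $p^{2\kappa}\le U^\sigma$. Note that $j_0-2\kappa\ge J$.

Let $w$ be an integer nearest to $p^{j_0-2\kappa}/(\bar n_1P'(X))$, and put $P_z=P(n_1(n_2+zw))$ for $0\le z<p^\kappa$. Then $zw\ll N_2U/Y^2$. By the mean value theorem, throughout the box,
\begin{equation}\label{shift}
P_z-P_0=zp^{j_0-2\kappa}+O\Big(\frac{p^\kappa X^h}{N_2}+\frac{p^{j_0}}Y\Big)=zp^{j_0-2\kappa}+O\Big(\frac{p^J}U\Big).
\end{equation}
Averaging over these shifts and applying the Cauchy--Schwarz inequality gives
\[
|\E\,\psi|^2\le\E_{z,z'}\E_{n_1,n_2}\,\psi(n_1,n_2+zw)\overline{\psi(n_1,n_2+z'w)}+O(1/U).
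\]

As $n_2$ runs through its interval, each of $P_0/p^J$ and $P_0/p^{j_0}$ grows by $\gg1$ in total, in mutually comparable steps of size $O(1/U)$. Hence, outside a proportion $O(p^{-\kappa})$ of the box, the error in \eqref{shift} does not affect $\lfloor P_z/p^J\rfloor$, and the fractional part of $P_0/p^{j_0}$ is less than $1-p^{-\kappa}$.

At such points, consider the differences $\lfloor P_z/p^j\rfloor-\lfloor P_0/p^j\rfloor$. They are independent of $(n_1,n_2)$ for $J<j\le j_0-2\kappa$, and vanish for $j>j_0$. Those with $j_0-2\kappa<j\le j_0$ are the terms defining $g_z(P_0/p^{j_0})$. By \eqref{legendre}, $f(n_1(n_2+zw))\overline{f(n_1(n_2+z'w))}$ is therefore a unimodular function of $n_1$ times
\[
(g_z\overline{g_{z'}})(P_0/p^{j_0})\prod_{j=1}^J\e\big(\beta\lfloor P_z/p^j\rfloor-\beta\lfloor P_{z'}/p^j\rfloor\big).
\]
We use this expression on the whole box, with an error $O(p^{-\kappa})$.

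With a further error $O(1/U)$, we now shift the variables and average over $u\in[U]^k$. In case (I) we replace $n_2$ by $n_2+E_2(u_1+\dots+u_k)$. In case (II) we replace $n_1$ by $n_1+E_1u_1$, and $n_2$ by $n_2+E_2(u_2+\dots+u_k)$. Each $P_z$ becomes a polynomial of degree $D$ in $u$, whose part of top degree is
\[
\Gamma p^J(u_1+\dots+u_k)^h\qquad\text{or}\qquad\Gamma p^Ju_1^h(u_2+\dots+u_k)^h,
\]
respectively. So $P_z/p^j$ is $(D-1)$-flat for $j\le J$. Since $\Gamma p^{J-j_0}\asymp U^{-1/4}$ is generic, $R=P_0/p^{j_0}$ is $D$-generic. The remaining factors are constant in case (I). In case (II) each depends on only one of $n_1,n_2$, and hence omits one of the $u_i$. Lemmas~\ref{eliminate} and~\ref{gowers} now yield
\[
|\E\,\psi|^2\ll\E_{z,z'}\|g_z\overline{g_{z'}}\|_{(k')}+U^{-\sigma}+p^{-\kappa}\ll U^{-c},
\]
with $c=c(p,h,\beta_0)>0$. This completes the proof.
\end{proof}

\section{Concluding remarks}

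The exceptional pairs in Theorem~\ref{thm1} cannot all be removed. We have $\delta_{2,2}=1-\log3/\log4>1/5$, so for $p=m=2$ and $h\ge5$ the bound in (i) would tend to zero, whereas $\Delta(x)$ has jumps of size $1/2$. For $pm\le K_h$ we prove only a power saving and do not determine the true exponent. We have not computed $K_h$, and for primes the implied constants are ineffective.

The constant $\mathfrak S$ can vanish for particular classes $a\bmod d$. For those classes (iii) shows that the error is of smaller order, but does not give that order. Finally, we have shown the range in Theorem~\ref{thm2} to be sharp only for powers of integers. For prime arguments it may well be larger.

\end{document}
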